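# Simple integrable modules over quantum affine superalgebras of all basic types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu and Zhang classified the simple integrable modules with finite-dimensional weight spaces over $U_q(\widehat{\mathfrak{sl}}(m|n))$. Working, as they do, in the loop presentation, we extend the level-zero classification to every basic classical Lie superalgebra and every Dynkin diagram. We show that no other level occurs outside three families. The parametrisation is explicit: we determine all finite-dimensional simple modules of the quantum loop superalgebras, including the orthosymplectic and exceptional ones.

## 1. Results

### 1.1. Previous work

Chari and Greenstein [CG] classified the simple integrable modules with finite-dimensional weight spaces over ordinary untwisted quantum affine algebras. Wu and Zhang [WZ] treated $\mathfrak{sl}(m|n)$ with its distinguished diagram.

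Finite-dimensional simple modules have been classified in type A, by H. Zhang [Zh] and, for arbitrary parity sequences, by Lin and Zhang [LZ]. Xu and Zhang [XZ] classified them for $\mathfrak{osp}(1|2n)$. In July 2026, Dahiya and Mukhin [DM] constructed the smallest modules in the exceptional types and listed the general classification as open.

For orthosymplectic *Yangians*, Huang and Lu [HL] recently completed the finite-dimensional classification, proving conjectures of Molev and Molev–Ragoucy. Their work does not treat quantum affine superalgebras or the exceptional types.

To my knowledge, both theorems below are new for $D(2,1;\lambda)$, $F(4)$, $G(3)$ and all $\mathfrak{osp}(m|2n)$ with $m\ge2$, apart from $\mathfrak{osp}(2|2)\cong\mathfrak{sl}(2|1)$.

### 1.2. The algebras

Let $\mathfrak g$ be $\mathfrak{sl}(m|n)$ with $m+n\ge3$, $\mathfrak{osp}(m|2n)$, $D(2,1;\lambda)$, $F(4)$ or $G(3)$, where $m,n\ge1$. Let $Q$ be the root lattice; for $\mathfrak{sl}(n|n)$ we use that of $\mathfrak{gl}(n|n)$. Fix any base $\Pi=\{\alpha_i\}_{i\in I}$, with parities $|i|$. A node is *white* if it is even, *grey* if it is isotropic, and *black* otherwise.

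The invariant form is normalised to be integral on $Q$, except for $D(2,1;\lambda)$, where it is given in the table below. Fix $\log q$. Assume that $q$ is not a root of unity, and for $D(2,1;\lambda)$ assume the same of $q^\lambda$ and $q^{1+\lambda}$. Put
$$q_{ij}=q^{(\alpha_i,\alpha_j)},\qquad \theta_c(u)=\frac{c-u}{1-cu},\qquad g_{ij}=\theta_{q_{ij}},\qquad a_{ij}(r)=q_{ij}^r-q_{ij}^{-r}.$$
There is one exception, as in [XZ]: if $i$ is black and $p=q_{ii}$, then
$$g_{ii}=\theta_{p^2}\theta_{1/p},\qquad a_{ii}(r)=p^{2r}-p^{-2r}-p^r+p^{-r}.$$

All brackets are supercommutators. The superalgebra $\widetilde U$ has generators $e_{i,n},f_{i,n}$ of parity $|i|$, and even generators $h_{i,r}$ ($r\neq0$), $K_i^{\pm1}$, $C^{\pm1/2}$. The element $C^{1/2}$ is central, the $K_i$ commute with each other and with the $h_{j,r}$, and
$$
\begin{gathered}
K_ie_{j,n}K_i^{-1}=q_{ij}e_{j,n},\qquad K_if_{j,n}K_i^{-1}=q_{ij}^{-1}f_{j,n},\\
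[h_{i,r},h_{j,s}]=\delta_{r,-s}\,r\,a_{ij}(r)(C^{-r}-C^r),\\
[h_{i,r},e_{j,n}]=a_{ij}(r)C^{-|r|/2}e_{j,n+r},\qquad [h_{i,r},f_{j,n}]=-a_{ij}(r)C^{|r|/2}f_{j,n+r},\\
[e_{i,m},f_{j,n}]=\delta_{ij}\big(C^{(m-n)/2}\phi^+_{i,m+n}-C^{(n-m)/2}\phi^-_{i,m+n}\big).
\end{gathered}\tag{1.1}
$$
Here $\phi_i^\pm(u)=\sum_n\phi^\pm_{i,n}u^n=K_i^{\pm1}\exp\big(\sum_{s>0}h_{i,\pm s}u^{\pm s}/s\big)$. We define $K_\beta$ multiplicatively for $\beta\in Q$.

We impose Serre relations uniformly, by the shuffle method of [N1, NT]. Order $I$. With $p=q_{ii}$, let
$$\zeta_{ii}(x,y)=\frac{x-py}{x-y},\qquad x-y,\qquad \frac{(x-p^2y)(y-px)}{x-y}$$
for $i$ white, grey and black respectively. For $i<j$ let $\zeta_{ij}(x,y)=x-q_{ij}y$ and $\zeta_{ji}=-(-1)^{|i||j|}\zeta_{ij}$. Then
$$\zeta_{ij}(x,y)/\zeta_{ji}(y,x)=(-1)^{|i||j|}g_{ij}(x/y).\tag{1.2}$$
On the free algebra $\mathcal F$ generated by the $f_{i,n}$, define
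$$\operatorname{Sh}(f_{i_1,n_1}\cdots f_{i_m,n_m})=\operatorname{Sym}\Big(x_1^{n_1}\cdots x_m^{n_m}\prod_{a<b}\zeta_{i_ai_b}(x_a,x_b)\Big).$$
The variable $x_a$ has colour $i_a$, and Sym sums over colour-preserving permutations. The values are Laurent polynomials, and $\mathcal K=\ker\operatorname{Sh}$ is a two-sided ideal. Let $\tau$ reverse words and exchange $f_{i,n}$ with $e_{i,n}$. Set
$$U=U_q(\widehat{\mathfrak g})=\widetilde U/(\mathcal K,\tau\mathcal K),\qquad \mathcal U=U/(C^{1/2}-1).$$

Write $e_i(x)=\sum e_{i,n}x^{-n}$, and similarly $f_i(x)$. By (1.2), the usual quadratic relations and their $\tau$-images hold in $U$:
$$
\begin{aligned}
(z-q_{ij}x)e_i(z)e_j(x)&=(-1)^{|i||j|}(q_{ij}z-x)e_j(x)e_i(z)&&\text{unless $i=j$ is black},\\
[e_i(z),e_j(x)]&=0&&\text{if }(\alpha_i,\alpha_j)=0.
\end{aligned}\tag{1.3}
$$

### 1.3. Finite-dimensional modules

A *highest weight* $\psi$ is a family $\psi_i^\pm\in\mathbb C[[u^{\pm1}]]$ whose constant terms satisfy $\psi^+_{i,0}\psi^-_{i,0}=1$. Let $L(\psi)$ be the simple $Q$-graded module with $C^{1/2}=1$ generated by a vector $v$ such that $e_{i,n}v=0$ and $\phi_i^\pm(u)v=\psi_i^\pm(u)v$. Every finite-dimensional simple $Q$-graded $\mathcal U$-module has this form. Unless $\mathfrak g=\mathfrak{sl}(n|n)$, the $K_i$ supply the grading automatically.

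Call $\psi_i$ *rational* if $\psi_i^\pm$ are the expansions of one rational function at $0$ and $\infty$. Call $\psi$ rational if every $\psi_i$ is.

The *odd reflection* at a grey node $k$ replaces $\alpha_k$ by $-\alpha_k$, and $\alpha_j$ by $\alpha_j+\alpha_k$ for each $j$ *adjacent* to $k$, meaning $(\alpha_j,\alpha_k)\ne0$. For rational $\psi$, write $\psi_k=\mathsf N/\mathsf D$ in lowest terms and put
$$\psi_k'=\frac1{\psi_k},\qquad \psi_j'(u)=q_{jk}^{-\deg\mathsf D}\,\psi_j(u)\,\frac{\mathsf N(q_{jk}u)}{\mathsf D(q_{jk}^{-1}u)}\quad(j\text{ adjacent to }k).\tag{1.4}$$
The other components are unchanged. Reflecting twice returns $\psi$.

Let $\Sigma$ be the set of simple roots of the even positive system, with $\gamma$ replaced by $\gamma/2$ whenever $\gamma/2$ is a root. The bases with this even positive system are connected by odd reflections, and each $\gamma\in\Sigma$ belongs to one of them [Se, Mu]. Fix a chain of odd reflections from $\Pi$ to such a base. Apply (1.4) along the chain, and let $\psi_\gamma$ be the resulting component at $\gamma$.

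For a non-isotropic root $\gamma$, put $q_\gamma=q^{(\gamma,\gamma)/2}$ if $\gamma$ is even and $q_\gamma=q^{(\gamma,\gamma)}$ if it is odd. A function is *$\gamma$-dominant* if it equals
$$\pm q_\gamma^{\deg P}\,P(q_\gamma^{-2}u)/P(u)\quad\text{for some }P\in1+u\mathbb C[u].$$

**Theorem 1.** *$L(\psi)$ is finite-dimensional if and only if $\psi$ is rational and $\psi_\gamma$ is $\gamma$-dominant for every $\gamma\in\Sigma$.*

For the distinguished base this requires rationality, dominance at each non-grey node, and at most one further condition. The table lists all cases with a further condition. We use $(\varepsilon_i,\varepsilon_i)=1=-(\delta_i,\delta_i)$ and $b_{ij}=(\alpha_i,\alpha_j)$; unlisted entries with $i\le j$ are zero.

| $\mathfrak g$ | base or form | reflect at | test node | $q_\gamma$ |
|---|---|---|---|---|
| $\mathfrak{osp}(2m+1\vert 2n)$, $m\ge1$ | $\delta_1-\delta_2,\dots,\delta_n-\varepsilon_1,\dots,\varepsilon_m$ | $n,\dots,n+m-1$ | $n+m$ | $q^{-1}$ |
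| $\mathfrak{osp}(2m\vert 2n)$, $m\ge2$ | $\delta_1-\delta_2,\dots,\delta_n-\varepsilon_1,\dots,\varepsilon_{m-1}\mp\varepsilon_m$ | $n,\dots,n+m-1$ | $n+m$ | $q^{-2}$ |
| $D(2,1;\lambda)$ | $b_{12}=-1,\ b_{22}=2,\ b_{13}=-\lambda,\ b_{33}=2\lambda$ | $1,2$ | $3$ | $q^{-1-\lambda}$ |
| $F(4)$ | $b_{12}=-1,\ b_{22}=2,\ b_{23}=b_{34}=-2,\ b_{33}=b_{44}=4$ | $1,2,3,4$ | $1$ | $q^{-3}$ |
| $G(3)$ | $b_{12}=-1,\ b_{22}=2,\ b_{23}=-3,\ b_{33}=6$ | $1,2,3$ | $1$ | $q^{-2}$ |

### 1.4. Integrable modules

The algebra $U$ is graded by $Q\times\mathbb Z$. A *weight module* is a graded module $V=\bigoplus V_{\beta,d}$ on which $C^{1/2}$ is a scalar and $K_\alpha$ acts on $V_{\beta,d}$ by $\kappa(\alpha)q^{(\alpha,\beta)}$, for a character $\kappa$ of $Q$. The $\mathbb Z$-grading encodes the degree operator of [WZ]. Submodules are graded, and we classify up to shifts of grading and parity.

For $\omega\in\operatorname{Hom}(Q,\mathbb Z)$, let $U_\omega$ be generated by the $e_{i,\omega(\alpha_i)}$, $f_{i,-\omega(\alpha_i)}$ and $(C^{\omega(\alpha_i)}K_i)^{\pm1}$. These subalgebras quantise the translates of $\mathfrak g$ in $\widehat{\mathfrak g}$. A weight module is *integrable* if it is locally finite over every $U_\omega$.

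For the distinguished diagram of $\mathfrak{sl}(m|n)$ this is equivalent to local nilpotence of all $e_{i,n}$ and $f_{i,n}$, the condition in [WZ]. Indeed, by the PBW theorem, $U_q(\mathfrak{sl}(m|n))$ is a finitely generated module over $U_q(\mathfrak{sl}(m|n)_{\bar0})$.

*Level zero* means $C^2=1$. In that case, replacing $h_{i,r}$ by $C^{|r|/2}h_{i,r}$ and $f_{i,n}$ by $C^nf_{i,n}$ reduces to $C^{1/2}=1$. We always make this reduction.

Let an element $a$ of degree $d$ act on $L(\psi)\otimes\mathbb C[t^{\pm1}]$ as $a\otimes t^d$. Let $V(\psi)$ be the submodule generated by $v\otimes1$.

**Theorem 2.**

*(a) The simple integrable $U$-modules of level zero with finite-dimensional weight spaces are exactly the $V(\psi)$ with $\psi$ as in Theorem 1. Two weights give the same module if and only if they differ by a substitution $u\mapsto au$, $a\in\mathbb C^\times$.*

*(b) Suppose $\mathfrak g$ is not isomorphic to $\mathfrak{sl}(1|n)$, $\mathfrak{osp}(1|2n)$ or $\mathfrak{osp}(2|2n)$. Then every nonzero integrable module with finite-dimensional weight spaces has level zero, so (a) is the complete classification.*

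**Scope.** The proofs apply to every algebra between $\widetilde U$ and $U$, except that Theorem 2(a) for $\mathfrak{sl}(m|n)$ and $\mathfrak{osp}(2|2n)$ uses $U$ itself. In particular, Theorem 1 applies to the loop presentation written in [DM]. I do not prove that the loop and Drinfeld–Jimbo presentations are isomorphic, which is open in general. I also do not classify nonzero levels for the three families excluded in (b); for $\mathfrak{sl}(1|n)$ see [WZ].

**Sources of ideas.** Testing integrability by odd reflections is due to Serganova [Se]. Odd reflections of Yangian highest weights are due to Molev [Mo] and Lu [Lu]. The residue formula in §2 follows Neguț [N2], and wheel conditions go back to Feigin and Odesskii. Lemma 10 develops a square-zero argument from [WZ].

## 2. Matrix coefficients

In §§2–4 we set $C^{1/2}=1$. Then $\tau$ extends to an anti-involution fixing all $K_i$ and $h_{i,r}$, and
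$$\phi_i^\pm(u)e_j(x)=g_{ij}(ux)e_j(x)\phi_i^\pm(u),\qquad \phi_i^\pm(u)f_j(x)=g_{ij}(ux)^{-1}f_j(x)\phi_i^\pm(u).$$
Note that $g_{ij}(1/u)=g_{ij}(u)^{-1}$. The module $L(\psi)$ is the quotient of the Verma module $\mathcal Fv$ by the radical of its $\tau$-contravariant form $\langle\,,\rangle$.

For a word $\mathbf j=(j_1,\dots,j_m)$, let $G\mapsto f_{\mathbf j}(G)$ be the linear map sending $x_1^{n_1}\cdots x_m^{n_m}$ to $f_{j_1,n_1}\cdots f_{j_m,n_m}$. For $H$ rational in $x$, define $\oint_xH\psi_j(1/x)$ as the constant term of $H\psi_j^+(1/x)$ expanded at $\infty$, minus the constant term of $H\psi_j^-(1/x)$ expanded at $0$.

Moving $e_{j,n}$ to the right gives
$$e_{j,n}f_{\mathbf i}(G)v=\sum_{a:\,i_a=j}(-1)^{|j|\sum_{b<a}|i_b|}\,f_{\mathbf i\setminus a}\Big(\oint_{x_a}x_a^n\,G\,\psi_j(1/x_a)\prod_{b>a}g_{ji_b}(x_a/x_b)\Big)v.$$
By (1.2), if $\xi\in\mathcal F$ is homogeneous and $e_{j,n}\xi v=\xi'v$, then
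$$\operatorname{Sh}\xi'=\pm\oint_x\frac{x^n\psi_j(1/x)\operatorname{Sh}\xi}{\prod_b\zeta_{i_bj}(x_b,x)}.$$
Here $x$ is one variable of colour $j$, the $x_b$ are the remaining variables, and the sign depends only on $j$ and the weight of $\xi$. Iterating, we obtain
$$
\langle f_{\mathbf j}(G)v,\xi v\rangle=\pm I_\psi(G\operatorname{Sh}\xi),\qquad
I_\psi(H)=\oint_{x_m}\!\cdots\oint_{x_1}\frac{H\prod_a\psi_{j_a}(1/x_a)}{\prod_{a<b}\zeta_{j_bj_a}(x_b,x_a)}.\tag{2.1}
$$
Hence $\mathcal K$ kills $L(\psi)$, and so does $\tau\mathcal K$ by contravariance. Thus $L(\psi)$ is a $\mathcal U$-module.

For rational $\psi$, the symbol $\oint_{x_a}$ is integration against $dx_a/(2\pi\sqrt{-1}\,x_a)$ over the boundary of an annulus $\rho_a^{-1}<|x_a|<\rho_a$, where $\rho_1\gg\dots\gg\rho_m\gg1$. We may then integrate in any order.

**Lemma 3.**

*(a) If $\psi$ is rational, $L(\psi)$ has finite-dimensional weight spaces.*

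*(b) If $L(\psi)$ has finitely many weights, then $\psi$ is rational.*

*(c) $\mathcal U$ acts faithfully on the direct sum of the $L(\psi)$ with $\psi$ rational.*

*Proof.* (a) Integrate $x_m$ first, then $x_{m-1}$, and so on. The poles inside the annulus of $x_a$ are poles of $\psi_{j_a}(1/x_a)$ or zeros of some $\zeta(b,x_a)$, where $b$ is a point at which an earlier residue was taken. So $I_\psi$ is a finite combination of derivatives at finitely many points, and it kills an ideal of finite codimension. Each weight involves only finitely many words $\mathbf j$, which proves (a).

(b) A Laurent polynomial $H$ lies in the radical of $(H,H')\mapsto\oint HH'\psi_j(1/x)$ exactly when $H(1/u)\psi_j^+(u)=H(1/u)\psi_j^-(u)$. Both sides are then Laurent polynomials. So this form is nondegenerate when $\psi_j$ is not rational.

Suppose $\psi_j$ is non-rational for every colour occurring in $\xi$. In (2.1), take $G$ divisible by the numerators of all the $\zeta$'s. A tensor product of nondegenerate forms is nondegenerate, so
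$$\operatorname{Sh}\xi\neq0\ \Longrightarrow\ \xi v\ne0\text{ in }L(\psi).\tag{2.2}$$
Each weight $-m\alpha_j$ contains some $\xi$ with $\operatorname{Sh}\xi\ne0$: take $f_{\mathbf j}(H)$ with $H\prod_{a<b}\zeta_{jj}(x_a,x_b)$ a nonzero symmetric polynomial. This proves (b).

(c) Write an element of $\mathcal U$ as $a=\sum_{s,t}\xi_sH_{st}\tau(\xi_t)$. Here the $\xi_s$ are homogeneous and independent modulo $\mathcal K$, and the $H_{st}$ are polynomials in the $K_i^{\pm1},h_{i,r}$. Suppose $a\neq0$, and choose $H_{s_0t_0}\ne0$ with $\xi_{t_0}$ of minimal length.

By (2.2), the $\xi_sv$ are independent in $L(\psi)$ for some $\psi$. They are therefore independent wherever a certain nonzero minor of the contravariant form does not vanish. Rational weights realise arbitrary values of finitely many $K_i$ and $h_{i,r}$. So for some rational $\psi$ the $\xi_sv$ are independent and $\psi(H_{s_0t_0})\ne0$.

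Choose $v'$ of the same weight as $\xi_{t_0}v$ with $\langle\xi_tv,v'\rangle=\delta_{t,t_0}$. By minimality, $av'=\sum_s\psi(H_{st_0})\xi_sv\ne0$. ∎

**Lemma 4.** *Let $\psi$ be rational, let $i$ be white or black, and let $\psi_i$ be $\alpha_i$-dominant. Then every line $\beta+\mathbb Z\alpha_i$ contains only finitely many weights of $L(\psi)$.*

*Proof.* Put $p=q_{ii}$. Up to a constant,
$$\psi_i(1/x)=\prod_{s=1}^n\frac{x-q_{\alpha_i}^{-2}a_s}{x-a_s}.$$
Suppose $\mathbf j$ has $M$ letters different from $i$, and denote the corresponding variables by $y$. We show that (2.1) vanishes if $\mathbf j$ has more than $3(n+M)$ letters $i$.

Fix the $y$'s on their contours. Call the points $a_s$ and $y/q_{ij}$ (for $y$ of colour $j$) *sources*. By continuity, we may assume that the sources lie in distinct cosets of $p^{\mathbb Z}$.

For coloured points, write $x\to x'$ if $\zeta(x,x')=0$. The polynomial $R=\operatorname{Sh}\xi$ vanishes whenever some of its arguments form an oriented cycle of distinct coloured points. Indeed, in each term of Sym some arrow of the cycle points forward.

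Attach a string of points to each source $a$, as follows.

- Let $i$ be white. If $a=a_s$, the string is $(a)$. If $a=y/q_{ij}$, it is $(a,a/p,\dots,a/p^{l-1})$, where $l=-2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)\in\{0,1,2,3\}$.
- Let $i$ be black, so that $q_{ij}\in\{1,p^{-1}\}$ for $j\ne i$. The string is $(a,pa)$, except that it is empty if $a=y/q_{ij}$ with $q_{ij}=1$.

Integrate the variables of colour $i$ from the innermost outwards. We claim that each residue is taken at a simple pole, located at the first unused point of some string.

Assume this for the earlier variables, and let $x$ be the next one. Factors linking $x$ to variables on larger contours are regular in its annulus. Each $a_s$, and each $y$ on a smaller contour, contributes a factor $1/(x-a)$. Only these sources can have a partly used string. Multiply this factor by $\prod_b\zeta_{ii}(b,x)^{-1}$, where $b$ runs over the used points of its string.

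If $i$ is white and $t$ points are used, the product is a multiple of $1/(x-a/p^t)$. When the string is exhausted, this pole is cancelled. For $a=a_s$ it meets a zero of $\psi_i(1/x)$. For $a=y/q_{ij}$ it meets a zero of $R$, given by the cycle $y\to a\to a/p\to\dots\to a/p^l\to y$.

If $i$ is black and $0$, $1$ or $2$ points are used, the product is a multiple of
$$\frac1{x-a},\qquad \frac1{(x-a/p^2)(x-pa)},\qquad \frac1{(x-a/p^2)(x-a/p)(x-p^2a)},$$
respectively. The unwanted poles are cancelled as follows:

- the pole $a$ of an empty string, by the cycle $y\to a\to y$;
- the pole $a/p^2$, by a zero of $\psi_i(1/x)$ or by the cycle $y\to a\to a/p^2\to y$;
- the pole $a/p$, by the cycle $a\to pa\to a/p\to a$;
- the pole $p^2a$, by the cycle $a\to pa\to p^2a\to a$.

This proves the claim. The strings contain at most $3(n+M)$ points in total, and the lemma follows. ∎

**Lemma 5.** *If $i$ is white or black and $\bigoplus_mL(\psi)_{-m\alpha_i}$ is finite-dimensional, then $\psi_i$ is $\alpha_i$-dominant.*

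*Proof.* This sum is the simple highest weight module for the single node $i$, so $\psi_i$ is rational by Lemma 3(b).

For white $i$ we apply the theorem of Chari and Pressley [CP, Theorem 3.4]: if $t$ is not a root of unity, a simple loop highest weight module of $U_t(\widehat{\mathfrak{sl}}_2)$ is finite-dimensional exactly when its highest weight has the form $\pm t^{\deg P}P(t^{-2}u)/P(u)$.

Let $i$ be black and $p=q_{ii}$. A superscript $\circ$ will refer to a white node with $q_{ii}=p^2$, which has the same notion of dominance. We have $\zeta(x,y)=\zeta^\circ(x,y)(y-px)$. Put
$$\Delta_<=\prod_{a<b}(x_a-px_b),\qquad \Delta=\prod_{a\ne b}(x_a-px_b).$$
Then $\operatorname{Sh}f(H\Delta_<)=\Delta\operatorname{Sh}^\circ f(H)$ and $I_\psi(H\Delta_<)=I^\circ_\psi(H)$. Choose $m$ with $L(\psi)_{-m\alpha_i}=0$. By (2.1),
$$I_\psi^\circ(\Delta GR)=0\tag{2.3}$$
for all $G$ in $m$ variables and all $R$ in the image of $\operatorname{Sh}^\circ$.

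Let $S$ be a coset of $p^{2\mathbb Z}$ in which $\psi_i(1/x)$ has at least as many poles as zeros. Define $\eta(1/x)$ to have the same zeros and poles in $S$, no other poles, and enough extra zeros in $\mathbb C^\times\setminus S$ to balance them. Normalise it so that $\eta(0)\eta(\infty)=1$. Then $(\eta/\psi_i)(1/x)=A(x)/B(x)$ for polynomials $A,B$, with $B$ nonvanishing on $S$. So (2.3) gives
$$I^\circ_\eta\Big(\Delta\prod_aB(x_a)\,GR\Big)=0.$$

By the proof of Lemma 3(a), $I^\circ_\eta$ kills an ideal of finite codimension whose zeros lie in $S^m$. The polynomial $\Delta\prod_aB(x_a)$ does not vanish on $S^m$, so it is invertible modulo that ideal. Hence $I^\circ_\eta(GR)=0$ for all $G$ and $R$. Thus $L^\circ(\eta)$ is finite-dimensional, and $\eta$ is dominant by the white case.

A dominant function has equally many zeros and poles in each coset, so no extra zeros were needed. Therefore $\psi_i(1/x)$ has no coset with more poles than zeros. Its total numbers of zeros and poles agree, so they agree in every coset. Hence $\psi_i$ is, up to sign, the product of the dominant functions $\eta$ over all cosets. ∎

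## 3. Odd reflections of the loop algebra

Let $k$ be grey and let $\Pi'$ be the reflected base. Write $\mathcal U_\Pi^+$ for the subalgebra generated by all $e_{i,n}$, and $A_k$ for the subalgebra generated by the $e_{k,n}$.

**Proposition 6.** *There is an isomorphism $\mathcal U_{\Pi'}\cong\mathcal U_\Pi$ that preserves the $Q\times\mathbb Z$-grading and every $K_\beta$. For rational $\psi$ it identifies $L(\psi)$ with $L(\psi')$, up to a shift of grading. Moreover,*
$$\mathcal U_\Pi^+\subset\mathcal U_{\Pi'}^+A_k.\tag{3.1}$$

*Proof.* For a sequence $(A_n)_{n\in\mathbb Z}$, its *series* $A(u)$ means either $\sum_{n\ge0}A_nu^n$ or $-\sum_{n<0}A_nu^n$. Each variable carries a sign that selects one of these, and selects $\phi^+$ or $\phi^-$ accordingly. The identities below hold for all choices of signs. Comparing coefficients shows that the two-variable series of $(A_{m+n+1})_{m,n}$ is $(A(u)-A(w))/(u-w)$.

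**Step 1: the node $k$.** Drop the index $k$. The $e_n$ anticommute, the $f_n$ anticommute, and $\phi$ commutes with both.

On the subalgebra of this node, let $\partial_r$ be the derivation with $\partial_re_n=e_{n+r}$, $\partial_rf_n=-f_{n+r}$ and $\partial_r\phi=0$. On that subalgebra, $\operatorname{ad}h_{j,r}=a_{jk}(r)\partial_r$. Let $E(u)$, $F(u)$, $\partial(u)$ be the series of $(e_{n+1})$, $(f_n)$, $(\partial_{n+1})$. Then
$$
[E(u),F(w)]=\frac{\phi(u)-\phi(w)}{u-w},\quad
\partial(u)E(w)=\frac{E(u)-E(w)}{u-w},\quad
\partial(u)F(w)=-\frac{F(u)-F(w)}{u-w}.\tag{3.2}
$$

Define sequences $(\tilde e_{n+1})$, $(\tilde f_n)$, $(\Omega_{n+1})$ by their series
$$\tilde E=E/\phi,\qquad \tilde F=F/\phi,\qquad \Omega=EF/\phi.$$
Note that $\Omega_0=0$. Dividing the first identity in (3.2) by $\phi(u)\phi(w)$ gives
$$[\tilde E(u),\tilde F(w)]=-\frac{\phi(u)^{-1}-\phi(w)^{-1}}{u-w}.\tag{3.3}$$

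Put $\nabla_r=\partial_r-\operatorname{ad}\Omega_r$ and $\nabla(u)=\partial(u)-\operatorname{ad}\Omega(u)$. With $\varrho=\frac{\phi(u)-\phi(w)}{(u-w)\phi(w)}$, we have $[\Omega(u),\tilde E(w)]=\varrho\tilde E(u)$ and $[\Omega(u),\tilde F(w)]=-\varrho\tilde F(u)$. Together with (3.2), this gives
$$\nabla(u)\tilde E(w)=\frac{\tilde E(u)-\tilde E(w)}{u-w},\qquad \nabla(u)\tilde F(w)=-\frac{\tilde F(u)-\tilde F(w)}{u-w}.$$
The Leibniz rule then gives
$$\nabla(u)\Omega(w)=\frac{E(u)F(w)-E(w)F(u)}{(u-w)\phi(u)}=\partial(w)\Omega(u).$$
In components,
$$\nabla_r\tilde e_n=\tilde e_{n+r},\qquad \nabla_r\tilde f_n=-\tilde f_{n+r},\qquad \nabla_r\Omega_s=\partial_s\Omega_r.\tag{3.4}$$

**Step 2: an adjacent node.** For $j$ adjacent to $k$, put $c=c_j=q_{jk}$, $\epsilon=(-1)^{|j|}$, $X=e_j(x)$, $Y=f_j(y)$ and
$$X'=e_1X-\epsilon cXe_1,\qquad Y'=Yf_0-\epsilon cf_0Y.$$
Let $\sigma$ be the anti-involution that exchanges $e_{n+1}$ with $f_n$ and agrees with $\tau$ on the other generators. It exchanges $E$ with $F$, exchanges the modes of $X'$ and $Y'$, and fixes $\Omega$.

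Relation (1.3) reads $e_{n+1}X-\epsilon cXe_{n+1}=x(ce_nX-\epsilon Xe_n)$. Passing to series, and using $(c-ux)X\phi(u)=(1-cux)\phi(u)X$, we get
$$X'=(1-cux)E(u)X-\epsilon(c-ux)XE(u)=(1-cux)\phi(u)[\tilde E(u),X].\tag{3.5}$$
Since $\tilde E(u)^2=0$, it follows that
$$[\tilde E(u),X']=0.\tag{3.6}$$
From $[F(u),e_1]=(\phi(u)-K)/u$ we obtain
$$[F(u),X']=\frac{(c^2-1)x}{c-ux}\,\phi(u)X,\qquad [f_0,X']=(c-c^{-1})xKX.\tag{3.7}$$
By (3.5)–(3.7),
$$EX-\epsilon cXE=\frac{(c^2-1)ux}{c-ux}EX+\frac c{c-ux}X'=[u\Omega(u),X']+\frac c{c-ux}X'.$$
Equivalently, for all $r\in\mathbb Z$,
$$e_{r+1}X-\epsilon cXe_{r+1}-[\Omega_r,X']=(x/c)^rX'.\tag{3.8}$$

**Step 3: the new generators and the Cartan relations.** Put
$$
\begin{gathered}
e'_{k,n}=\tilde f_n,\qquad f'_{k,n}=-\tilde e_n,\qquad K_k'=K^{-1},\qquad h'_{k,r}=-h_{k,r},\\
e_j'(x)=x^{-1}X',\qquad f_j'(y)=\frac{Y'}{1-c^2},\qquad K_j'=KK_j,\\
h'_{j,r}=h_{j,r}-(c^r-c^{-r})\Omega_r+c^rh_{k,r}
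\end{gathered}
$$
for $j$ adjacent to $k$. Leave the remaining generators unchanged. We check (1.1) for $\Pi'$.

The relations involving $K'$ follow from the weights. By (3.4), the $h'$ commute with each other and have the required brackets with $e'_{k,n}$. By (3.8), for $i,j$ adjacent to $k$,
$$[h'_{i,r},X_j']=\big(a_{ij}(r)+(c_i^r-c_i^{-r})c_j^{-r}+c_i^r(c_j^r-c_j^{-r})\big)x^rX_j'.$$
So we need
$$a'_{ij}(r)=a_{ij}(r)+(c_ic_j)^r-(c_ic_j)^{-r}.\tag{3.9}$$
This is clear if $(\alpha_i,\alpha_j)=0$. The other cases are read off from the Dynkin diagrams.

- If $i\ne j$, then $i,j,k$ form a triangle. In every triangle the three off-diagonal products are proportional to $(1,1,-2)$, $(1,2,-3)$ or $(1,\lambda,-1-\lambda)$. They sum to zero, so both sides of (3.9) vanish.
- If $i=j$ is white, then either $q_{ii}=c_i^{-2}$ and the new node is grey, or $q_{ii}=c_i^{-1}$ and the new node is black with $q'_{ii}=c_i$.
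- If $i=j$ is black, then $q_{ii}=c_i^{-1}$ and the new node is white with $q'_{ii}=c_i$.

In the last two cases, (3.9) follows by substituting the definition of $a_{ii}$.

The remaining brackets $[h',e']$ are immediate, because $h_{k,r}$ commutes with the node $k$ and non-adjacent nodes supercommute with it. Applying $\sigma$ gives the brackets $[h',f']$.

**Step 4: the brackets $[e_i',f_j']$.** The case $i=j=k$ is (3.3). The case of $k$ and an adjacent node is (3.6) and its $\sigma$-image. Cases involving a non-adjacent node are immediate.

Let $i\ne j$ both be adjacent to $k$. Then $[X_i',Y_j]=0$, and $Z=[X_i',f_0]$ is a multiple of $xKX_i$. Hence $ZY_j=(-1)^{|i||j|}c_j^{-1}Y_jZ$, and
$$[X_i',Y_j']=(-1)^{(|i|+1)|j|}Y_jZ-(-1)^{|j|}c_jZY_j=0.$$

Now let $i=j$. Put
$$\Phi=[X,Y]=\sum_n(x/y)^n\big(\phi_j^+(1/x)-\phi_j^-(1/x)\big),\qquad \Gamma=[X',Y]=e_1\Phi-c\Phi e_1.$$
By (3.7) and the Leibniz rule,
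$$[X',Y']=\Gamma f_0+cf_0\Gamma+(1-c^2)xK\Phi.$$
This is linear in $\Phi$, so we evaluate it with $\Phi$ replaced by $\phi_j(u)$, where $u=1/x$. We have
$$
\begin{gathered}
e_1\phi_j-c\phi_je_1=(1-c^2)E(cu)\phi_j,\qquad \phi_jf_0-cf_0\phi_j=\frac{1-c^2}{c}F(u/c)\phi_j,\\
[f_0,E(cu)]=\frac{\phi(cu)-K}{cu}.
\end{gathered}
$$
The result is $(1-c^2)x\,\phi(cu)B(cu,u/c)\phi_j(u)$, where
$$B(u,w)=1-(u-w)\tilde E(u)F(w)$$
and $u,w$ have the same sign. It remains to prove that
$$\phi_j'(u)=\phi(cu)B(cu,u/c)\phi_j(u).\tag{3.10}$$

Put $t_r=h_{j,r}/(c^r-c^{-r})$ and $T(u)=\exp\sum_{s>0}t_{\pm s}u^{\pm s}/s$. Define $\bar T$ in the same way from the commuting elements $t_r-\Omega_r$. Then
$$\phi_j(u)=K_j^{\pm1}T(cu)T(u/c)^{-1},\qquad \phi_j'(u)=\phi(cu)K_j^{\pm1}\bar T(cu)\bar T(u/c)^{-1}.$$
Let a dot denote $d/du$. By (3.2), including its specialisation to equal arguments,
$$
\begin{aligned}
\partial(u)B&=-(u-w)\frac{\dot E(u)}{\phi(u)}F(w)+\tilde E(u)\big(F(u)-F(w)\big),\\
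\Omega(u)B&=\tilde E(u)F(u)-(u-w)\tilde E(u)\frac{\dot\phi(u)}{\phi(u)}F(w).
\end{aligned}
$$
Hence $\dot B=\partial(u)B-\Omega(u)B$. Since $\partial_0B=0$, this says that $\bar T(u)^{-1}B(u,w)T(u)$ is independent of $u$. Setting $u=w$ gives
$$\bar T(u)\bar T(w)^{-1}=B(u,w)T(u)T(w)^{-1},$$
which proves (3.10).

**Step 5: highest weights and bijectivity.** The primed elements generate $\mathcal U_\Pi$. From them one recovers the node $k$, then the $h_{j,r}$, and then $X$ and $Y$ by (3.7) and its $\sigma$-image.

Let $\psi$ be rational, with $\mathsf D(u)=\prod_{s=1}^\nu(1-x_su)$. The form $\oint HH'\psi_k(1/x)$ on $\mathbb C[x^{\pm1}]$ has radical $J=\big(\prod_s(x-x_s)\big)$. The $e_n$ and $f_n$ satisfy Clifford relations, so
$$\bigoplus_mL(\psi)_{-m\alpha_k}\cong{\textstyle\bigwedge}\big(\mathbb C[x^{\pm1}]/J\big).$$
Let $v'$ span the top exterior power. It is killed by every $f_n$, hence by every $e'_{k,n}$. The other $e'_{j,n}$ kill it for weight reasons.

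For $j$ adjacent to $k$, the series $\phi_j(u)$ acts on $v'$ by
$$\psi_j(u)\prod_s\theta_c(ux_s)^{-1}=c^{-\nu}\psi_j(u)\,\mathsf D(cu)/\mathsf D(u/c).$$
Since $Bv'=v'$, equation (3.10) gives exactly (1.4). So $L(\psi)$ becomes $L(\psi')$.

The map $\psi\mapsto\psi'$ is a bijection of rational weights. By Lemma 3(c) for both bases, the primed generators therefore define an isomorphism $\mathcal U_{\Pi'}\to\mathcal U_\Pi$.

**Step 6: the inclusion (3.1).** Let $\mathcal N$ be generated by all $e_{j,n}$ and $e'_{j,n}$ with $j\ne k$. By (3.5), $e_nX$ has coefficients in $\mathcal NA_k$. By (3.6), $E(u)X'=\pm\theta_c(ux)X'E(u)$. Thus $A_k\mathcal N\subset\mathcal NA_k$, and $\mathcal U_\Pi^+=\mathcal NA_k$. Finally, (3.7) expresses $X$ in terms of $X'$ and $e'_{k,0}=f_0K^{-1}$. Hence $\mathcal N\subset\mathcal U^+_{\Pi'}$. ∎

## 4. Proof of Theorem 1

We say that $\mathfrak{sl}(m|n)$ and $\mathfrak{osp}(2|2n)$ have *type I*. In type I, let $\chi:Q\to\mathbb Z$ be the grading that is $0$ on even roots and $\pm1$ on odd roots. Odd reflections connect $\Pi$ to a base $\Pi_+$ on which $\chi\ge0$ and to a base $\Pi_-$ on which $\chi\le0$. In all other types put $\chi=0$.

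Let $W$ be the Weyl group, which is finite and generated by the reflections in $\Sigma$. In every case $Q_{\mathbb R}=\mathbb R\Sigma\oplus Q_{\mathbb R}^W$ and $\ker\chi=\mathbb R\Sigma$.

**Lemma 7.** *Let $\epsilon=\pm1$ and let $p\in\mathbb C^\times$ not be a root of unity. Let $M=\bigoplus_{s\in\mathbb Z}M_s\neq0$ be finite-dimensional, with operators $E,F$ of degrees $1,-1$ such that $EF-\epsilon FE=\kappa p^s-\kappa^{-1}p^{-s}$ on $M_s$. Then $\kappa^2=(\epsilon p)^m$ for a unique $m\in\mathbb Z$, and $\dim M_0=\dim M_{-m}$. If $M_0\ne0$, then $M_{-s}\neq0$ for all $s$ between $0$ and $m$.*

*Proof.* A graded composition factor has a basis $v',Fv',\dots,F^lv'$, where $Ev'=0$ and $v'$ has some degree $t$. The equation $EF^{l+1}v'=0$ reads
$$\sum_{s=0}^l\epsilon^s(\kappa p^{t-s}-\kappa^{-1}p^{s-t})=0,$$
which means $\kappa^2=(\epsilon p)^{l-2t}$. So the degrees of each factor form an interval centred at $-m/2$. ∎

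For $\gamma\in\Sigma$ put $p_\gamma=(-1)^{|\gamma|}q^{(\gamma,\gamma)}$ and $\langle\beta,\gamma^\vee\rangle=2(\beta,\gamma)/(\gamma,\gamma)$. For $\beta\in Q$ the latter is an integer, and it is even if $\gamma$ is odd. Thus $q^{2(\beta,\gamma)}=p_\gamma^{\langle\beta,\gamma^\vee\rangle}$.

*Necessity.* If $L(\psi)$ is finite-dimensional, then $\psi$ is rational by Lemma 3(b). Each $\psi_\gamma$ is dominant by Proposition 6 and Lemma 5.

*Sufficiency.* By Proposition 6 and Lemmas 3(a) and 4, the sum of the weight spaces along any line $\beta+\mathbb Z\gamma$, $\gamma\in\Sigma$, is finite-dimensional. Apply Lemma 7 to the zero modes at the node $\gamma$.

We find $\mu\in\mathbb R\Sigma$ such that $K_\gamma^2$ acts on weight $\beta$ by $p_\gamma^{\langle\mu+\beta,\gamma^\vee\rangle}$ for all $\gamma\in\Sigma$. Moreover, the set
$$\mathcal P=\{\mu+\beta: L(\psi)_\beta\ne0\}$$
is $W$-invariant.

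The function $\chi$ is bounded on $\mathcal P$, because in type I the module is a highest weight module for both $\Pi_+$ and $\Pi_-$. Hence the averages of the $W$-orbits in $\mathcal P$ form a bounded set. Height with respect to $\Pi$ is bounded above on $\mathcal P$, and its averages over orbits are bounded. It is therefore also bounded below.

Since $\mathcal P\subset\mu-\mathbb Z_{\ge0}\Pi$, the set $\mathcal P$ is finite. Lemma 3(a) completes the proof. ∎

## 5. Proof of Theorem 2

Let $V\neq0$ be integrable with finite-dimensional weight spaces, at any level.

**Lemma 8.** *There are integers $\ell_\gamma$ with $C^2=p_\gamma^{\ell_\gamma}$, and $\mu\in\mathbb R\Sigma$ with $m_\gamma(\beta):=\langle\mu+\beta,\gamma^\vee\rangle\in\mathbb Z$, such that the following holds. For $\gamma\in\Sigma$ and $n\in\mathbb Z$, put $m=m_\gamma(\beta)+n\ell_\gamma$. Then*
$$\dim V_{\beta,d}=\dim V_{\beta-m\gamma,\,d-mn}.$$
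*If $V_{\beta,d}\neq0$, then $V_{\beta-s\gamma,\,d-sn}\ne0$ for all $s$ between $0$ and $m$.*

*Proof.* Since $\gamma$ belongs to a basis of $Q$, we can choose $\omega$ with $\omega(\gamma)=n$. Denote the generators of $U_\omega$ by $E_i,F_i,\mathsf K_i^{\pm1}$. They satisfy $[E_i,F_j]=\delta_{ij}(\mathsf K_i-\mathsf K_i^{-1})$.

Consider a graded composition factor of a finite-dimensional $U_\omega$-submodule. It is a simple highest weight module. If $(\alpha_i,\alpha_j)=0$, then $[E_i,E_j]$ supercommutes with every $F_l$, and $[F_i,F_j]$ with every $E_l$. So both act by zero.

On this factor we can therefore apply the ordinary odd reflection [Ya, He], which is the degree-zero part of §3:
$$E_k'=F_k\mathsf K_k^{-1},\quad F_k'=-\mathsf K_kE_k,\quad E_j'=cE_kE_j-\epsilon E_jE_k,\quad F_j'=\frac{F_jF_k-\epsilon cF_kF_j}{1-c^2}.$$
The factor remains finite-dimensional and simple for the new generators, so we may iterate. We obtain operators $E_\gamma,F_\gamma$ of degrees $\pm(\gamma,n)$ with
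$$[E_\gamma,F_\gamma]=C^nK_\gamma-C^{-n}K_\gamma^{-1}.$$
Now apply Lemma 7. The cases $n=0,1$ determine $\mu$ and $\ell_\gamma$. For the equality of dimensions, use the submodule generated by both weight spaces. ∎

Call a fibre of $\chi$ a *layer*. Call $\beta$ *small* if $|m_\gamma(\beta)|\le1$ for all $\gamma\in\Sigma$. The numbers $m_\gamma(\beta)$ determine $\beta$ within its layer, so each layer has finitely many small elements.

**Lemma 9.** *Fix $d$ and a layer. Only finitely many $\beta$ in the layer have $V_{\beta,d}\neq0$. If there are any, one of them is small.*

*Proof.* Take $\omega=0$, and consider a simple $U_\omega$-subquotient of $\bigoplus_\beta V_{\beta,d}$ that meets the layer. Among its weights in the layer, choose $\beta$ minimising $\|\mu+\beta\|$ for a $W$-invariant Euclidean norm. If $\pm m_\gamma(\beta)\ge2$, the proof of Lemma 8 shows that $\beta\mp\gamma$ is a weight of the subquotient, and it has smaller norm. So $\beta$ is small.

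In any finite-dimensional submodule, the number of composition factors meeting the layer is therefore at most $\sum\dim V_{\beta,d}$, summed over the small $\beta$ of the layer. A submodule that maximises this number contains every $V_{\beta,d}$ in the layer. ∎

### Proof of (b)

Suppose $\ell_\gamma>0$. By Lemma 8, $V_{\beta,d}\ne0$ implies $V_{\beta-\gamma,d-n}\neq0$ for all $n\ge n_0(\beta)$, where $n_0(\beta)$ does not depend on $d$. So the degrees in any occupied layer are unbounded below.

They are bounded above. Otherwise, by Lemma 9, some fixed small $\beta$ would occur in arbitrarily large degrees. Iterating the implication above would give $V_{\beta-s\gamma,0}\ne0$ for all $s\ge1$, contradicting Lemma 9.

If $\ell_\gamma<0$, the same argument shows that the degrees are unbounded above. Hence the $\ell_\gamma$ cannot take both signs.

Assume $C^2\ne1$. Then every $\ell_\gamma$ is nonzero and $C$ is not a root of unity.

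If $\mathfrak g\ne D(2,1;\lambda)$, the equation $C^4=q^{2\ell_\gamma(\gamma,\gamma)}$ shows that $\ell_\gamma(\gamma,\gamma)$ is independent of $\gamma$. Outside the three excluded families, $(\gamma,\gamma)$ takes both signs on $\Sigma$. This is a contradiction.

For $D(2,1;\lambda)$, the set $\Sigma$ has three elements and $p_1p_2p_3=1$. Raising this to the power $\ell_1\ell_2\ell_3$ gives $C^{2(\ell_1\ell_2+\ell_1\ell_3+\ell_2\ell_3)}=1$. So $\ell_1\ell_2+\ell_1\ell_3+\ell_2\ell_3=0$, which is impossible for nonzero integers of one sign. ∎

### Proof of (a)

Let $V$ be simple with $C^{1/2}=1$, so that all $\ell_\gamma=0$. Put $V_\beta=\bigoplus_dV_{\beta,d}$. We first show that $V_\beta\ne0$ for only finitely many $\beta$.

Suppose $V_{\beta,d}\ne0$ and $\pm m_\gamma(\beta)>0$. Lemma 8 with $n=d$ gives $V_{\beta\mp\gamma,0}\neq0$. At most one $\beta$ in each layer has all $m_\gamma(\beta)=0$. By Lemma 9,
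$$\text{each layer contains finitely many }\beta\text{ with }V_\beta\neq0.\tag{5.1}$$
Outside type I there is only one layer, and the claim follows. In type I we must also bound $\chi$.

**Lemma 10.** *Let $\mathfrak g$ have type I, and let $k$ be a grey node of any base obtained from $\Pi$ by odd reflections. Then $A_kV_\beta$ has finitely many $Q$-weights, for every $\beta$.*

*Proof.* Lemma 8 with $n=0,1$ gives $\dim V_{\beta,d}=\dim V_{\beta,d-m_\gamma(\beta)}$. The root $\alpha_k$ is not orthogonal to all of $\Sigma$. So for each sufficiently large $s$, the dimension of $V_{\beta+s\alpha_k,d}$ is bounded in $d$.

It suffices to prove the lemma for one such $\beta+s\alpha_k$. We may therefore assume that, for some $N$,
$$\dim\operatorname{Hom}(V_{\beta,d},V_{\beta+2\alpha_k,d+1})<N\quad\text{for all }d.$$

The elements $y_r=e_{k,r}e_{k,1-r}$, $1\le r\le N$, commute and have square zero. On each $V_{\beta,d}$, one of them equals a linear combination of the others. Hence their product, which is $\pm e_{k,1-N}e_{k,2-N}\cdots e_{k,N}$, kills $V_\beta$.

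Identify $\bigwedge^{2N}\mathbb C[x^{\pm1}]$ with the antisymmetric Laurent polynomials in $2N$ variables. The product above is the Vandermonde determinant times a unit. So it generates this space as a module over the symmetric Laurent polynomials.

Let $j$ be adjacent to $k$. The annihilator of $V_\beta$ is stable under $\operatorname{ad}h_{j,r}$, which acts as a nonzero multiple of the $r$-th power sum. The power sums with $r\ne0$ generate the algebra of symmetric Laurent polynomials. Thus every product of $2N$ elements $e_{k,n}$ kills $V_\beta$. ∎

In type I, take a chain of odd reflections from $\Pi_+$ to $\Pi_-$. Iterating (3.1) gives
$$\mathcal U^+_{\Pi_+}\subset\mathcal U^+_{\Pi_-}A^{(l)}\cdots A^{(1)},$$
where each $A^{(s)}$ is an algebra as in Lemma 10. Since $\mathcal U^+_{\Pi_-}$ does not increase $\chi$, the function $\chi$ is bounded above on $\mathcal U^+_{\Pi_+}V_\beta$. It is also bounded below there, by $\chi(\beta)$.

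Take $V_\beta\neq0$. By (5.1), the space $\mathcal U^+_{\Pi_+}V_\beta$ has finitely many $Q$-weights. So it contains a nonzero homogeneous vector killed by all the raising generators of $\Pi_+$. This vector generates $V$, so $\chi$ is bounded above on $V$. Exchanging $\Pi_+$ and $\Pi_-$ bounds $\chi$ below. Hence, in every type, $V$ has finitely many $Q$-weights.

We finish with the usual loop module argument; compare [CG, WZ]. Choose $\beta$ of maximal height with $V_\beta\neq0$. All $e_{i,n}$ kill $V_\beta$. By triangular decomposition, $V_\beta$ is a simple graded module over $\mathcal H=\mathbb C[h_{i,r}]$.

Thus $V_\beta\cong\mathcal H/\mathfrak m$ up to a shift, for a maximal graded ideal $\mathfrak m$. Every nonzero homogeneous element of $\mathcal H/\mathfrak m$ is invertible, and its degree-zero part is $\mathbb C$. So it is $\mathbb C$ or $\mathbb C[t^{\pm r}]$. It embeds in $\mathbb C[t^{\pm1}]$ as a graded algebra, uniquely up to $t\mapsto at$. Setting $t=1$ and using the eigenvalues of the $K_i$, we obtain a highest weight $\psi$, unique up to $u\mapsto au$.

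The top $Q$-weight space of $V(\psi)$ is this same simple module $\mathcal H/\mathfrak m$. Since $L(\psi)$ is simple, every nonzero graded submodule of $V(\psi)$ meets that top space. So $V(\psi)$ is simple. Both $V$ and $V(\psi)$ are the unique simple graded quotient of the module induced from $\mathcal H/\mathfrak m$, and hence $V\cong V(\psi)$. This also gives the isomorphism criterion.

Evaluation at $t=1$ maps $V(\psi)$ onto $L(\psi)$. So $L(\psi)$ has finitely many weights, and it is finite-dimensional by Lemma 3. Theorem 1 now applies.

Conversely, let $L(\psi)$ be finite-dimensional. The image of $\mathcal H$ in $\mathbb C[t^{\pm1}]$ is $\mathbb C$ if $\psi$ is constant. Otherwise, since $\psi$ is rational, it contains both positive and negative powers of $t$, and so equals some $\mathbb C[t^{\pm r}]$. In either case the top space of $V(\psi)$ is simple, and hence so is $V(\psi)$.

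The weight spaces of $V(\psi)$ are finite-dimensional. Each $U_\omega$ preserves the quantity $d-\omega(\beta)$, and fixing this quantity cuts out a finite-dimensional subspace. Thus $V(\psi)$ is integrable. ∎
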